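\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontshape{n}\selectfont Sh}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

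\begin{document}

\title[Selmer groups determine abelian varieties up to isogeny]{Selmer groups and Shafarevich-Tate groups determine abelian varieties up to isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that abelian varieties over a global field whose Selmer groups have the same orders over all finite extensions are isogenous. This was known for elliptic curves over number fields. It suffices to use one large prime $\ell$ and the cyclic extensions of degree $\ell$, and the Selmer group may be replaced by the $\ell$-torsion of the Shafarevich-Tate group. For any prime $\ell$ other than the characteristic, we show that the $\ell$-Selmer ranks determine the semisimplification of the $\ell$-torsion.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be abelian varieties over a global field $k$, and let $n$ be prime to the characteristic. All field extensions will be separable. For each finite extension $L/k$ the Selmer group sits in an exact sequence
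\[
 0\to A(L)/nA(L)\to \Sel_n(L,A)\to \Sha(L,A)[n]\to 0\,,
\]
whose terms are unchanged by isogenies of degree prime to $n$. Zarhin asked whether the ranks of the groups $A(L)$ determine the isogeny class of $A$. The Selmer version of this question, sometimes attributed to Parshin, asks whether $A$ and $B$ must be isogenous over $k$ if
\begin{equation}\label{eq:equal}
 \#\Sel_n(L,A)=\#\Sel_n(L,B)
\end{equation}
for all $n$ and $L$ (see \cite{ZP,Chiu}). A related problem, raised by Mazur and Rubin \cite{MRcomp} for families of quadratic twists, is to decide what can be recovered from a single $n$. For elliptic curves over number fields there are the following positive results:
\begin{enumerate}
 \item\label{it:chiu} if \eqref{eq:equal} holds for all $L$ and all but finitely many primes $n$, then $A$ and $B$ are isogenous \cite{Chiu};
 \item if the $2$-Selmer ranks of corresponding quadratic twists of $A$ and $B$ differ by a bounded amount, then $A[2]\simeq B[2]$ \cite{Yu}.
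\end{enumerate}
There are also examples limiting what can be expected:
\begin{enumerate}\setcounter{enumi}{2}
 \item\label{it:mr} for $n=4,5,7,9$ there are non-isogenous elliptic curves over $\Q$, with isomorphic $n$-torsion, which satisfy \eqref{eq:equal} for every $L$ \cite{MRcomp};
 \item non-isomorphic abelian varieties over $\Q$ can have isomorphic Tate modules, and isomorphic Mordell-Weil groups over every number field \cite{Bell}.
\end{enumerate}

We show that the Selmer question has a positive answer in every dimension and over every global field. The result is stronger than \eqref{it:chiu} even for elliptic curves, since it requires only one prime and only extensions of one degree.

\begin{Theorem}\label{thm:isogeny}
 Suppose $A$ and $B$ are not isogenous over $k$. For every sufficiently large prime $\ell$ there is a sequence of cyclic extensions $L/k$ of degree $\ell$ along which the ranks of $A(L)$ and $B(L)$ are bounded, while
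 \[
  \bigl|\dim\Sel_\ell(L,A)-\dim\Sel_\ell(L,B)\bigr|\quad\text{and}\quad
  \bigl|\dim\Sha(L,A)[\ell]-\dim\Sha(L,B)[\ell]\bigr|
 \]
 tend to infinity.
\end{Theorem}

The next theorem applies to small primes as well. It shows that, for prime $n$, examples such as those in \eqref{it:mr} can only come from congruences.

\begin{Theorem}\label{thm:congruence}
 Let $\ell$ be any prime different from the characteristic of $k$. Suppose that, for each $d$, the difference $\dim\Sel_\ell(L,A)-\dim\Sel_\ell(L,B)$ is bounded on the extensions $L/k$ of degree $d$. Then the Galois modules $A[\ell]$ and $B[\ell]$ have isomorphic semisimplifications. If $\ell\ge5$, the same is true with $\Sha(L,-)[\ell]$ in place of $\Sel_\ell(L,-)$.
\end{Theorem}

\begin{Remark}
 We do not settle Zarhin's question on ranks, nor the problem of \cite{MRcomp} in which only quadratic twists over $k$ are allowed.
\end{Remark}

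Up to a bounded error, the Selmer group is a group of unramified cohomology classes. In a cyclic $\ell$-extension with many ramified places such groups are large by genus theory, a fact used to construct large Selmer and Shafarevich-Tate groups in \cite{Matsuno,Ces,OX}. When the ramified places split in the field of $\ell$-torsion, the contribution of genus theory depends only on $\dim A$. We show that the excess over this contribution can be concentrated on a chosen composition factor and its dual.

Put $m=\ell$ if $\ell$ is odd and $m=4$ if $\ell=2$. Let $F/K$ be a finite Galois extension of global fields of characteristic different from $\ell$, with $\mu_m\subset F$. Fix a nonempty finite set $S$ of places of $K$, containing those which are archimedean, divide $\ell$ or ramify in $F$, and such that $\Pic\OO_{K,S}=0$. By a \textsf{module} we mean a finite $\F_\ell[\Gal(F/K)]$-module $V$, and we write $V^*=\Hom(V,\mu_\ell)$. For a finite extension $L/K$, ramified at $r(L)$ places of $K$, let $U(L,V)\subset\HH^1(L,V)$ be the group of classes unramified at all places not above $S$, and set
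\[
 e_L(V):=\dim U(L,V)-r(L)\dim V\,.
\]

\begin{Theorem}\label{thm:excess}
 Let $V_0$ be a simple module. There is a sequence of cyclic extensions $L/K$ of degree $m$, with $r(L)\to\infty$, along which the following hold for simple modules $V$.
 \begin{enumerate}
  \item $e_L(V)$ is bounded below, and $e_L(V_0)\to\infty$.
  \item $e_L(V)$ is bounded if $V$ is not isomorphic to $V_0$, $V_0^*$, $\F_\ell$ or $\mu_\ell$.
  \item\label{it:third} If $\ell\ge5$ and $\gamma$ generates $\Gal(L/K)$, then $\dim\,(\gamma-1)^2U(L,V)$ is bounded.
 \end{enumerate}
\end{Theorem}

Section~\ref{sec:div} estimates $e_L(V)$ by comparing local and global divisibility by $\gamma-1$. In Section~\ref{sec:av} we deduce Theorems~\ref{thm:isogeny} and~\ref{thm:congruence} from Theorem~\ref{thm:excess}, whose proof occupies Section~\ref{sec:proof}. That proof combines three known techniques. We create classes by a pigeonhole argument from the proof of Shafarevich's theorem on solvable Galois groups \cite[\S9.5]{NSW}. We remove unwanted classes one place at a time, as Mazur and Rubin do in \cite{MRtwists,MRstab}. For \eqref{it:third} we vary a second descent pairing by means of a governing field, a method going back to R\'edei and developed for Selmer groups by Smith \cite{Smith}.

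\section{Unramified classes and divisibility}\label{sec:div}

Keep the notation preceding Theorem~\ref{thm:excess}. We write $G_E$ for the absolute Galois group of a field $E$, and $G_\Sigma$ for the Galois group of the maximal extension of $K$ unramified outside a set of places $\Sigma$. Dimensions are taken over $\F_\ell$.

Call a character $\chi:G_K\to\Z/m\Z$ \textsf{admissible} if it is locally trivial at $S$ and every place $v$ at which it ramifies splits completely in $F$ and has $\chi(I_v)=\Z/m\Z$, where $I_v$ is the inertia group. We allow $\chi=0$. Let $T$ be the set of ramified places, let $\Sigma=S\cup T$, and let $\bar\chi$ be the reduction of $\chi$ modulo $\ell$. Denote the fixed field of $\ker\chi$ by $L$. In this section and in Section~\ref{sec:proof}, $O(1)$ denotes a quantity bounded independently of $\chi$.

We have $\bar\chi\cup\bar\chi=0$; for $\ell=2$ this is because $\bar\chi$ lifts to $\Z/4\Z$. If $v\in T$, then $\HH^1(K_v,V)=\HH^1(K_v,\F_\ell)\otimes V$. The first factor is a plane on which the cup product is nondegenerate, and $\bar\chi$ spans an isotropic line in it. Hence for $c\in\HH^1(K_v,V)$,
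\begin{equation}\label{eq:local}
 c\in\bar\chi\otimes V\iff \bar\chi\cup c=0\iff c\text{ becomes trivial over }LK_v\,.
\end{equation}
Moreover $\bar\chi\otimes V$ contains no nonzero unramified class, and its annihilator under local duality is $\bar\chi\otimes V^*$. Define
\[
 Z_\chi(V):=\{c\in\HH^1(G_\Sigma,V): c_v=0\text{ for }v\in S,\ c_v\in\bar\chi\otimes V\text{ for }v\in T\}\,,
\]
and let $z_\chi(V)$ be its dimension.

\begin{Lemma}\label{lem:duality}
 For a module $V$ and admissible $\chi$ we have
 \begin{enumerate}
  \item\label{d1} $\dim\HH^1(G_\Sigma,V)=\#T\dim V+O(1)$;
  \item\label{d2} $z_\chi(V)=z_\chi(V^*)+O(1)$ and $\dim U(L,V)=\dim U(L,V^*)+O(1)$;
  \item\label{d3} the kernel of $\HH^2(G_\Sigma,V)\to\prod_{v\in\Sigma}\HH^2(K_v,V)$ has dimension $O(1)$.
 \end{enumerate}
\end{Lemma}

\begin{proof}
 For local conditions $\mathcal L_v\subset\HH^1(K_v,V)$, equal to the unramified subgroup for almost all $v$, the Greenberg-Wiles formula \cite[8.7.9]{NSW} states that
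 \[
  \dim\HH^1_{\mathcal L}(K,V)-\dim\HH^1_{\mathcal L^\perp}(K,V^*)
  =h^0(K,V)-h^0(K,V^*)+\sum_v\bigl(\dim\mathcal L_v-h^0(K_v,V)\bigr).
 \]
 Unramified conditions contribute nothing to the sum. In \eqref{d1} each $v\in T$ contributes $\dim V$. The dual Selmer group consists of the classes in $\HH^1(G_\Sigma,V^*)$ which are locally trivial at $\Sigma$, so it lies in the fixed finite group $\HH^1(G_S,V^*)$. By Poitou-Tate duality \cite[8.6.7]{NSW} the same Selmer group is dual to the kernel in \eqref{d3}. This proves \eqref{d1} and \eqref{d3}.

 For \eqref{d2} apply the formula over $K$ and over $L$ respectively. In both cases only the places above $S$ contribute, and only at those places do the dual conditions differ from the conditions for $V^*$. The local cohomology at these places has total dimension $O(1)$, since $[L:K]\le m$.
\end{proof}

Suppose $T\neq\emptyset$, so that $L/K$ is cyclic of degree $m$. Let $\gamma$ be the generator with $\chi(\gamma)=1$, put $t=\gamma-1$, and let $R=\F_\ell[\Gal(L/K)]=\F_\ell[t]/t^m$. Let $g\in G_K$ act on $R$ as multiplication by $\gamma^{\chi(g)}$. Shapiro's lemma identifies $U(L,V)$ with a subgroup of $\HH^1(G_\Sigma,V\otimes R)$. Multiplication by $\gamma$ then corresponds to the action of a generator of $\Gal(L/K)$, and restriction from $K$ to $L$ is induced by $x\mapsto x\otimes t^{m-1}$. Let $d_j(V)$ be the number of Jordan blocks of $t$ on $U(L,V)$ of length at least $j$.

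\begin{Proposition}\label{prop:layers}
 We have $d_1(V)=\#T\dim V+O(1)$ and $d_2(V)=z_\chi(V)+O(1)$. Consequently
 \[
  z_\chi(V)-O(1)\le e_L(V)\le (m-1)z_\chi(V)+O(1)\,.
 \]
\end{Proposition}

\begin{proof}
 Write $U=U(L,V)$, so that $d_1=\dim U[t]$ and $d_2=\dim(U[t]\cap tU)$. The kernel and cokernel of $\res:\HH^1(K,V)\to\HH^1(L,V)[t]$ have dimension at most $\dim V$. At $v\in T$ every class becomes unramified over $L$, because tame inertia is procyclic and $\ell$ divides the ramification index. Outside $\Sigma$ the extension $L/K$ is unramified. Therefore $\res^{-1}(U)=\HH^1(G_\Sigma,V)$, and Lemma~\ref{lem:duality}\eqref{d1} gives the formula for $d_1$.

 Suppose $\res(c)=ty$ with $y\in U$. For $v\in T$, the group $\Gal(L/K)$ acts trivially on the unramified classes over $LK_v$. So $\res(c)$ is trivial there, and $c_v\in\bar\chi\otimes V$ by \eqref{eq:local}. The conditions at $S$ have codimension $O(1)$, whence $d_2\le z_\chi(V)+O(1)$.

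 Conversely, let $c\in Z_\chi(V)$. The obstruction to lifting $c$ to $\HH^1(G_\Sigma,V\otimes R/t^2)$ is $\bar\chi\cup c$, which is locally trivial at $\Sigma$. By Lemma~\ref{lem:duality}\eqref{d3} it vanishes for all $c$ in a subspace of codimension $O(1)$. For such $c$, let $y$ be the image of a lift under $t^{m-2}:R/t^2\to R$. Then $ty=\res(c)$. To see that $y\in U$ we must check that it vanishes in $\HH^1(I_v,V\otimes R)$ for $v\in T$. On tamely ramified $\ell$-torsion modules, $\HH^1(I_v,-)$ is isomorphic to the functor of $I_v$-coinvariants. The coinvariants of $V\otimes R$ are $V\otimes R/t$, and $t^{m-2}$ maps to zero there because $m\ge3$. Thus $y\in U$, and $d_2\ge z_\chi(V)-O(1)$.

 The last assertion follows since $\dim U=d_1+\dots+d_m$ and $d_2\ge\dots\ge d_m\ge 0$.
\end{proof}

\section{Abelian varieties}\label{sec:av}

Here we apply Theorem~\ref{thm:excess} to the $\ell$-torsion of $A$ and $B$. Let $K/k$ be a finite extension, take $F=K(A[\ell],B[\ell],\mu_m)$, and include in $S$ the places of bad reduction. Outside $S$ the local Kummer image is the unramified subgroup. Hence $\Sel_\ell(L,A)$ is cut out of $U(L,A[\ell])$ by conditions above $S$, and
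\begin{equation}\label{eq:selmer}
 \dim\Sel_\ell(L,A)=\dim U(L,A[\ell])+O(1)
\end{equation}
as $L$ runs over the extensions of $K$ of any fixed degree. The same holds for $B$.

\begin{Proposition}\label{prop:cyclic}
 Suppose that $A[\ell]$ and $B[\ell]$ are non-isomorphic semisimple $G_K$-modules, and that
 \begin{equation}\label{eq:sign}
  (\dim A-\dim B)\bigl(\dim A(K)[\ell]-\dim B(K)[\ell]\bigr)\ge0\,.
 \end{equation}
 Then $|\dim\Sel_\ell(L,A)-\dim\Sel_\ell(L,B)|\to\infty$ along a sequence of cyclic extensions $L/K$ of degree $m$. If $\ell\ge5$, we may also arrange that the ranks of $A(L)$ and $B(L)$ are bounded and that $|\dim\Sha(L,A)[\ell]-\dim\Sha(L,B)[\ell]|\to\infty$.
\end{Proposition}

\begin{proof}
 Put $\delta=\dim A-\dim B$. For simple $V$ let $n_V$ be its multiplicity in $A[\ell]$ minus its multiplicity in $B[\ell]$. An abelian variety is isogenous to its dual, and isogenies preserve the composition factors of the $\ell$-torsion. So $n_V=n_{V^*}$ by the Weil pairing. Condition \eqref{eq:sign} says that $\delta n_{\F_\ell}\ge0$.

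 If $\delta$ or $n_{\F_\ell}$ is nonzero, take $V_0=\F_\ell$. Otherwise take any $V_0$ with $n_{V_0}\ne0$; in this case $n_{\F_\ell}=n_{\mu_\ell}=0$. Along the sequence given by Theorem~\ref{thm:excess}, equation \eqref{eq:selmer} yields
 \[
  \dim\Sel_\ell(L,A)-\dim\Sel_\ell(L,B)=2\delta\, r(L)+n_{V_0}\sum_{V\in\{V_0,V_0^*\}}e_L(V)+O(1)\,,
 \]
 where the sum is over isomorphism classes. Both $r(L)$ and the sum tend to $+\infty$. Their coefficients are not both zero and do not have opposite signs. This proves the first statement.

 Now let $\ell\ge5$. The quotient of the lattice $A(L)/A(L)_{\rm tors}$ by its $\gamma$-invariants is a $\Z[\zeta_\ell]$-lattice, of rank $\rho$ say, and $\rank A(L)=\rank A(K)+(\ell-1)\rho$. Thus $(R/t^{\ell-1})^\rho$ is a quotient of $A(L)/\ell A(L)\subset U(L,A[\ell])$. It follows that
 \[
  (\ell-3)\rho\le\dim t^2U(L,A[\ell])\,,
 \]
 and the right side is bounded by Theorem~\ref{thm:excess}\eqref{it:third}. Hence the rank of $A(L)$ is bounded, and so is $\dim\Sel_\ell(L,A)-\dim\Sha(L,A)[\ell]$. The same argument applies to $B$.
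\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
 Suppose the semisimplifications differ. By the Brauer-Nesbitt theorem, some $\sigma\in\Gal(k(A[\ell],B[\ell])/k)$ has different characteristic polynomials on $A[\ell]$ and $B[\ell]$. Replacing $\sigma$ by its prime-to-$\ell$ part does not change these polynomials, so we may assume its order is prime to $\ell$. If $\dim A\neq\dim B$, take $\sigma=1$. Over the fixed field $K$ of $\sigma$ the two modules are semisimple and non-isomorphic, and \eqref{eq:sign} holds. Proposition~\ref{prop:cyclic} contradicts the hypothesis for $d=m[K:k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isogeny}]
 We use two facts, due to Faltings and Zarhin over number fields \cite{Faltings,Z85}, and to Zarhin and Mori over function fields (see \cite{Z14}). First, two abelian varieties whose Frobenius polynomials agree at all common places of good reduction are isogenous. Second, the $\ell$-torsion of an abelian variety is semisimple for all large $\ell$.

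 By the first fact, the Frobenius polynomials of $A$ and $B$ differ at some good place. They have integer coefficients, so $A[\ell]\not\simeq B[\ell]$ for all large $\ell$. Also $A(k)[\ell]=B(k)[\ell]=0$ for all large $\ell$. Hence Proposition~\ref{prop:cyclic} applies with $K=k$.
\end{proof}

Together, \eqref{eq:selmer} and Proposition~\ref{prop:cyclic} give an exact criterion in the semisimple case. It covers, for instance, elliptic curves without $k$-rational $\ell$-isogenies.

\begin{Corollary}
 Suppose that $\dim A=\dim B$ and that $A[\ell]$ and $B[\ell]$ are semisimple $G_k$-modules. The following are equivalent.
 \begin{enumerate}
  \item $A[\ell]\simeq B[\ell]$.
  \item The $\ell$-Selmer ranks of $A$ and $B$ have bounded difference on the extensions of $k$ of each fixed degree.
  \item They have bounded difference on the cyclic extensions of $k$ of degree $m$.
 \end{enumerate}
\end{Corollary}

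\begin{Remark}
 For elliptic curves over $\Q$, the $\ell$-torsion is irreducible when $\ell>163$, by Mazur's isogeny theorem. So for these curves, a lower bound for $\ell$ in Theorem~\ref{thm:isogeny} that is independent of $A$ and $B$ exists if and only if the Frey-Mazur conjecture holds.
\end{Remark}

\section{The proof of Theorem~\ref{thm:excess}}\label{sec:proof}

A class $c\in\HH^1(K,V)$ restricts to a Galois equivariant homomorphism $G_F\to V$. Thus $c(g)$ is well defined for $g\in G_F$, and finitely many classes cut out a finite abelian extension of $F$ which is Galois over $K$. We begin with two lemmas used to choose new ramified places.

\begin{Lemma}\label{lem:independent}
 There is a constant $C$, depending only on $F/K$ and $\ell$, with the following property. Let $V_1,\dots,V_s$ be simple modules, with no isomorphism class occurring more than twice, and let $X_i\subset\HH^1(K,V_i)$ be subspaces of dimension greater than $C$. Let $E/F$ be a finite abelian extension, Galois over $K$, such that no $V_i$ is a composition factor of $\Gal(E/F)$. Then there are $g,h\in G_E$ such that $c\mapsto(c(g),c(h))$ maps $X_i$ onto $V_i^2$ for every $i$.
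\end{Lemma}

\begin{proof}
 The kernel of restriction to $F$ is the fixed group $\HH^1(\Gal(F/K),V_i)$. So if $C$ is large, we can choose $2\dim V_i$ classes in each $X_i$ so that the restrictions of all the chosen classes with values in a given simple module $V$ are linearly independent over the field $\End_{G_K}(V)$. They define a homomorphism
 \[
  G_F\to M:=\bigoplus_iV_i^{2\dim V_i}
 \]
 whose image is a submodule. A proper submodule is killed by a nonzero map from $M$ to a simple module, which would give a linear relation. Hence the homomorphism is onto. The quotient of $M$ by the image of $G_E$ is then a quotient of $\Gal(E/F)$, so it is zero. We may therefore choose $g,h\in G_E$ so that the chosen classes in $X_i$ map to a basis of $V_i^2$.
\end{proof}

\begin{Lemma}\label{lem:oneplace}
 Let $\chi$ be admissible, and suppose $w\notin\Sigma$ splits completely in the field $F_\Sigma$ obtained by adjoining to $F$ the $m$-th roots of the elements of $\OO_{K,\Sigma}^\times$. Then there is a character $\psi:G_K\to\Z/m\Z$, locally trivial at $\Sigma$ and unramified outside $w$, with $\psi(I_w)=\Z/m\Z$. For any such $\psi$, the character $\chi'=\chi+\psi$ is admissible, and for every module $V$,
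 \begin{equation}\label{eq:common}
  \{c\in Z_{\chi'}(V):c_w=0\}=\{c\in Z_\chi(V):c_w=0\}\,.
 \end{equation}
 In particular $z_{\chi'}(V)\le z_\chi(V)+\dim V$.
\end{Lemma}

\begin{proof}
 Since $\Pic\OO_{K,\Sigma}=0$, the id\`ele class group of $K$ is
 \[
  \Bigl(\prod_{v\in\Sigma}K_v^\times\times\prod_{v\notin\Sigma}\OO_v^\times\Bigr)\Big/\OO_{K,\Sigma}^\times\,.
 \]
 By the hypothesis on $w$, projection to $\OO_w^\times/\OO_w^{\times m}\simeq\Z/m\Z$ is well defined on this group. Class field theory gives $\psi$. The other statements follow from the definitions, because $\chi'$ and $\chi$ agree locally at $\Sigma$.
\end{proof}

The first step in the construction enlarges $Z_\chi(V_0)$.

\begin{Lemma}\label{lem:raise}
 For any admissible $\chi$ there is an admissible $\chi'$, with two more ramified places, such that $Z_\chi(V_0)\subsetneq Z_{\chi'}(V_0)$.
\end{Lemma}

\begin{proof}
 Let $E/K$ be a finite Galois extension, unramified outside $\Sigma$, which contains $L$, the extension of $F$ cut out by $Z_\chi(V_0)$, and the class field of $F$ associated to the subgroup
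 \[
  F^\times\prod_{\p\mid\Sigma}F_\p^{\times m}\prod_{\p\nmid\Sigma}\OO_\p^\times
 \]
 of the id\`eles. If a place $\p\nmid\Sigma$ of $F$ splits completely in $E$, then there is $a\in F^\times$ which is a local $m$-th power above $\Sigma$ and has divisor $\p$ away from $\Sigma$. Call $a$ a generator of $\p$. For generators $a,b$ of distinct places $\p,\mathfrak q$, Hilbert reciprocity gives the equality of $m$-th power residue symbols $\leg{a}{\mathfrak q}=\leg{b}{\p}$.

 We construct places $\p_1,\p_2,\dots$ of $F$ with generators $a_1,a_2,\dots$, lying above distinct places $v_1,v_2,\dots\notin\Sigma$ of $K$ which split completely in $E$, such that
 \begin{equation}\label{eq:symbols}
  \leg{ga_i}{\p_j}=\leg{ga_i}{\p_i}^{-1}\qquad\text{for }i<j\text{ and }1\ne g\in\Gal(F/K)\,.
 \end{equation}
 Suppose this has been done for indices less than $j$. Away from $\Sigma$, the elements $ga_i$ with $i<j$ and $g\in\Gal(F/K)$ have as divisors the distinct places $g\p_i$, which are unramified in $E$. So their $m$-th roots generate an extension of $E$ whose group is a product of copies of $\mu_m$, one for each pair $(g,i)$. This extension is Galois over $K$, and Chebotarev's theorem supplies $\p_j$.

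 By the pigeonhole principle there are $i<j$ with $\leg{ga_i}{\p_i}=\leg{ga_j}{\p_j}$ for all $g\ne1$. Put $a=a_ia_j$. For $g\ne1$, equation \eqref{eq:symbols} gives $\leg{ga}{\p_j}=1$. We also have $\leg{ga}{\p_i}=1$, since
 \[
  \leg{ga_j}{\p_i}=\leg{a_i}{g\p_j}=g\leg{g^{-1}a_i}{\p_j}
  =g\leg{g^{-1}a_i}{\p_i}^{-1}=\leg{a_i}{g\p_i}^{-1}=\leg{ga_i}{\p_i}^{-1}.
 \]
 Thus $a$ is a local $m$-th power at every place above $\Sigma\cup\{v_i,v_j\}$ other than $\p_i$ and $\p_j$, where it is a uniformizer.

 Identify $\mu_m$ with $\Z/m\Z$ over $F$, and let $\kappa\in\HH^1(F,\Z/m\Z)$ be the Kummer class of $a$. Choose $0\ne x\in V_0$ and set
 \[
  \psi=\cores_{F/K}(\kappa)\,,\qquad c=\cores_{F/K}(\bar\kappa\otimes x)\,.
 \]
 These classes are locally trivial at $\Sigma$ and unramified outside $v_i,v_j$. The localization of a corestriction at $v_i$ is a sum over the places above $v_i$, and here only $\p_i$ contributes. Hence at $v_i$ the character $\psi$ is surjective on inertia, and $c=\bar\psi\otimes x$. The same holds at $v_j$. Both $\chi$ and the elements of $Z_\chi(V_0)$ are locally trivial at these two places. It follows that $\chi'=\chi+\psi$ is admissible and that $Z_{\chi'}(V_0)$ contains $Z_\chi(V_0)$ and $c$. Finally $c\notin Z_\chi(V_0)$, as $c$ is ramified at $v_i$.
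\end{proof}

The second step shrinks the other groups. Let $\mathcal W$ be the finite set of isomorphism classes of simple modules other than $V_0$, $V_0^*$, $\F_\ell$ and $\mu_\ell$. It is stable under $W\mapsto W^*$.

\begin{Lemma}\label{lem:lower}
 For any admissible $\chi$ there is an admissible $\chi'$, ramified wherever $\chi$ is, such that $Z_\chi(V_0)\subset Z_{\chi'}(V_0)$ and $z_{\chi'}(W)=O(1)$ for all $W\in\mathcal W$.
\end{Lemma}

\begin{proof}
 By Lemma~\ref{lem:duality}\eqref{d2} there is $C'\ge C$, independent of $\chi$, such that $z_\chi(W)>C'$ implies $z_\chi(W^*)>C$. Let $E$ be the compositum of $F_\Sigma$ and the field cut out by $Z_\chi(V_0)$. Every composition factor of $\Gal(E/F)$ is $\mu_\ell$ or $V_0$. By Lemma~\ref{lem:independent} and Chebotarev's theorem there is $w\notin\Sigma$, split completely in $E$, such that $Z_\chi(W)$ maps onto the unramified subgroup of $\HH^1(K_w,W)$ for every $W\in\mathcal W$ with $z_\chi(W)>C$. Form $\chi'$ as in Lemma~\ref{lem:oneplace}. Then $Z_\chi(V_0)\subset Z_{\chi'}(V_0)$ by \eqref{eq:common}.

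 Suppose $W\in\mathcal W$ has $z_\chi(W)>C'$, and let $c\in Z_{\chi'}(W)$. For any $c'\in Z_\chi(W^*)$, the class $c\cup c'$ is locally trivial away from $w$, hence also at $w$ by reciprocity. So $c_w$ annihilates the unramified classes and is itself unramified. As $c_w\in\bar\chi'\otimes W$, this forces $c_w=0$. By \eqref{eq:common} we obtain $z_{\chi'}(W)=z_\chi(W)-\dim W$.

 For all other $W$ we have $z_{\chi'}(W)\le C'+\dim W$. After finitely many repetitions this last bound holds for every $W\in\mathcal W$.
\end{proof}

The third step is needed only for part \eqref{it:third} of Theorem~\ref{thm:excess}.

\begin{Lemma}\label{lem:second}
 Suppose $\ell\ge5$. For any admissible $\chi$ there is an admissible $\chi'$, obtained from $\chi$ as in Lemma~\ref{lem:oneplace}, such that for every simple $V$ we have $Z_\chi(V)\subset Z_{\chi'}(V)$ and $\dim t^2U(L',V)=O(1)$. Here $L'$ is the fixed field of $\ker\chi'$.
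\end{Lemma}

\begin{proof}
 We have $m=\ell$ and $\bar\chi=\chi$. Write $\mu_\ell$ additively and fix an isomorphism $\iota:\mu_\ell\to\frac1\ell\Z/\Z$. Choose one simple module $V$ from each pair $\{V,V^*\}$. We attach a bilinear form to each chosen $V$, make these forms nearly nondegenerate, and then show that their kernels bound $d_3(V)$.

 \emph{The forms.} Represent the elements $c\in Z_\chi(V)$ and $c'\in Z_\chi(V^*)$ by cocycles on $G_\Sigma$ depending linearly on the class. The class of $c\cup c'$ in $\HH^2(G_\Sigma,\mu_\ell)$ is everywhere locally trivial, so it is zero because $\Pic\OO_{K,\Sigma}=0$. Choose cochains $\epsilon=\epsilon_{c,c'}$ on $G_\Sigma$, bilinear in $(c,c')$, with $d\epsilon=c\cup c'$.

 Pointwise powers of $\chi$ are $1$-cochains, and they satisfy
 \begin{equation}\label{eq:powers}
  d(\chi^2/2)=-\chi\cup\chi\,,\qquad d(\chi^3/6)=-\chi\cup(\chi^2/2)-(\chi^2/2)\cup\chi\,.
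 \end{equation}
 On a decomposition group at $v\in T$ we have $c=\chi\otimes x_v$ for a unique $x_v\in V$. There $((\chi^2/2)\otimes x_v)\cup c'-\chi\cup\epsilon$ is a $2$-cocycle, by \eqref{eq:powers}. Let $b(c,c')$ be the sum of the local invariants of these cocycles over $v\in T$. It is bilinear.

 For $g,h\in G_F$ we have $\epsilon(gh)=\epsilon(g)+\epsilon(h)-\langle c(g),c'(h)\rangle$. Hence $\epsilon$ is a homomorphism on the commutator subgroup $N$ of $G_F$, and
 \begin{equation}\label{eq:commutator}
  \epsilon(ghg^{-1}h^{-1})=\langle c(h),c'(g)\rangle-\langle c(g),c'(h)\rangle\,.
 \end{equation}
 For $\tau\in N$ define a bilinear form on $Z_\chi(V)\times Z_\chi(V^*)$ by
 \[
  \Phi_{V,\tau}(c,c')=b(c,c')-\iota(\epsilon_{c,c'}(\tau))\,.
 \]

 \emph{The choice of $\chi'$.} Choose $\tau$ to maximize the sum of the ranks of these forms. We claim that their left kernels have dimension $O(1)$. By Lemma~\ref{lem:duality}\eqref{d2} it suffices to show that the left and right kernels of $\Phi_{V,\tau}$ cannot both have dimension greater than $C$. If they did, Lemma~\ref{lem:independent} would give $g,h\in G_F$ at which all elements of $Z_\chi(W)$ vanish for every simple $W\not\simeq V,V^*$, and such that the evaluation maps
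 \[
  p:Z_\chi(V)\to V^2\,,\qquad p':Z_\chi(V^*)\to(V^*)^2
 \]
 at $(g,h)$ are surjective on the respective kernels of $\Phi_{V,\tau}$. Multiply $\tau$ by $ghg^{-1}h^{-1}$. By \eqref{eq:commutator}, this adds to $\Phi_{V,\tau}$ the pullback under $(p,p')$ of a perfect pairing, and leaves the other forms unchanged. Since $\ker p$ and $\ker p'$ have complements inside the kernels of $\Phi_{V,\tau}$, the rank increases by $2\dim V$. This contradiction proves the claim.

 Take a finite quotient of $G_\Sigma$ through which all our cochains and the action on $F_\Sigma$ factor. Choose $w\notin\Sigma$, with a decomposition group whose Frobenius agrees with $\tau$ in this quotient. As $\tau\in N$, the place $w$ splits completely in $F_\Sigma$, and $\chi$ and all the cocycles $c,c'$ vanish at $w$. Each $\epsilon$ restricts at $w$ to the unramified homomorphism taking Frobenius to $\epsilon(\tau)$. Take $\psi$ from Lemma~\ref{lem:oneplace}. It is ramified at $w$, so after multiplying it by an element of $\F_\ell^\times$ we have
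 \begin{equation}\label{eq:atw}
  \inv_w(\psi\cup\epsilon)=\iota(\epsilon(\tau))
 \end{equation}
 for every $\epsilon$. Put $\chi'=\chi+\psi$ and $\Sigma'=\Sigma\cup\{w\}$. The inclusions in the lemma follow from \eqref{eq:common}. From now on $R$, $t$ and $d_j$ refer to $L'$.

 \emph{The bound.} Let $Y$ be the image of $\HH^1(G_{\Sigma'},V\otimes R/t^3)$ in $\HH^1(G_{\Sigma'},V)$. Multiplication by $t^3$ factors as $R\to t^3R\to R$. The first map has kernel $t^{\ell-3}R\simeq R/t^3$. After tensoring with $V$, the second induces a map on $\HH^1$ with kernel of dimension at most $3\dim V$. So all $y$ in a subspace of $U(L',V)[t^3]$ of codimension $O(1)$ come from $\HH^1(G_{\Sigma'},V\otimes R/t^3)$. For these $y$ we have $t^2y\in\res(Y)$. Therefore $d_3(V)\le\dim Y+O(1)$.

 Every $c\in Y$ satisfies $\chi'\cup c=0$. By \eqref{eq:local}, those which are locally trivial at $S\cup\{w\}$ lie in $Z_\chi(V)$. Thus $Y\cap Z_\chi(V)$ has codimension $O(1)$ in $Y$. Let $c$ lie in this intersection. With $\theta=t-t^2/2$, an element $g$ acts on $R/t^3$ as $1+\chi'(g)\theta+\chi'(g)^2\theta^2/2$. So there is a cocycle $c+c_1\theta+c_2\theta^2$ lifting $c$, which means that
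 \begin{equation}\label{eq:lift}
  dc_1=-\chi'\cup c\,,\qquad dc_2=-\chi'\cup c_1-(\chi'^2/2)\cup c\,.
 \end{equation}
 For $c'\in Z_\chi(V^*)$, the first equation shows that
 \[
  \beta=c_1\cup c'-\chi'\cup\epsilon_{c,c'}
 \]
 is a $2$-cocycle on $G_{\Sigma'}$. We compute its local invariants, which vanish outside $\Sigma'$.

 At $v\in S$ we have $\chi'=0$, so $c_1$ is a cocycle there, while $c'$ is a coboundary. The invariant is zero. At $w$ we have $c'=0$ and $\chi'=\psi$, so the invariant is $-\iota(\epsilon(\tau))$ by \eqref{eq:atw}. At $v\in T$ we have $\chi'=\chi$. The first equations of \eqref{eq:powers} and \eqref{eq:lift} give $c_1=(\chi^2/2)\otimes x_v+f$ with $f$ a homomorphism. The second equations show that $\chi\cup f$ is a coboundary. Hence $f\in\chi\otimes V$ by \eqref{eq:local}, and $f\cup c'$ is a coboundary. The invariants at $T$ therefore add up to $b(c,c')$.

 Reciprocity now gives $\Phi_{V,\tau}(c,c')=0$ for all $c'$. So $Y\cap Z_\chi(V)$ lies in the left kernel, and $d_3(V)=O(1)$. Hence
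 \[
  \dim t^2U(L',V)=\dim U(L',V)-d_1(V)-d_2(V)=\sum_{j\ge3}d_j(V)=O(1)\,.
 \]
 By Lemma~\ref{lem:duality}\eqref{d2} and Proposition~\ref{prop:layers}, the second expression changes by $O(1)$ when $V$ is replaced by $V^*$. So the bound holds for every simple module.
\end{proof}

To conclude, let $i\ge1$. Starting from $\chi=0$, apply Lemma~\ref{lem:raise} $i$ times, then Lemma~\ref{lem:lower}, and then Lemma~\ref{lem:second} if $\ell\ge5$. The last step increases each $z_\chi(W)$ by at most $\dim W$. We obtain an admissible $\chi$ with $\#T\ge2i$, with $z_\chi(V_0)\ge i$, and with $z_\chi(W)$ bounded independently of $i$ for $W\in\mathcal W$. Proposition~\ref{prop:layers} gives the first two statements of Theorem~\ref{thm:excess}, and Lemma~\ref{lem:second} gives the third. \qed

\end{document}
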